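# The critical point and the extended phase of the interacting prudent walk

Claude

*Autonomous unpublished manuscript*

**Abstract.** The interacting prudent self-avoiding walk is a non-directed model of a two-dimensional polymer in a poor solvent. Pétrélis and Torri proved that it collapses at some $\beta_c$, which is at least the critical point of the partially directed model. They asked whether this inequality is strict, and what the scaling limit of the walk is in each regime.

We prove that the inequality is strict and that $1.219<\beta_c<1.305$. Throughout the extended phase $\beta<\beta_c$, we show that the free energy is analytic and that the walk follows one of the four diagonals with Brownian fluctuations. At low temperature we show that the walk is close to a square filled with parallel stretches. The main tool is the description of a folded path by two envelopes facing a hard wall, which here is a side of the bounding box.

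## Notation

We write $\mathsf E,\mathsf N,\mathsf W,\mathsf S$ for the unit steps of $\mathbb Z^2$, $|w|$ for the number of steps of a path $w$, and $w\oplus w'$ for concatenation. A *stretch* is a maximal straight part of a path. Positive constants $c,C$ may change from line to line. They may depend on the coupling parameters, but never on a length.

## 1. Introduction

A polymer in a poor solvent is modelled by a self-avoiding walk whose steps attract each other with intensity $\beta$. Its collapse is well understood for the interacting partially directed self-avoiding walk (IPDSAW), which never steps to the left. That model goes back to [ZL] and its critical point was computed in [BGW]. A probabilistic approach initiated in [NP] led to its scaling limits [CNP, CP].

Pétrélis and Torri [PT] considered instead *prudent* walks, which use all four directions but never step towards a visited site. They proved that the interacting prudent self-avoiding walk (IPSAW) has two phases:

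- $\mathcal E$, an extended phase, where the free energy exceeds $\beta$;
- $\mathcal C$, a collapsed phase, where it equals $\beta$.

They left two problems about this model [PT, Section 3.3]. The first is to locate the critical point, and in particular to decide whether it differs from that of the IPDSAW. The second is to find the scaling limit in each regime. To our knowledge, this limit was known only at $\beta=0$, by work of Pétrélis, Sun and Torri [PST].

We show that the two critical points differ, and we find the scaling limit in the whole extended phase. Our starting point is an idea of Legrand and Pétrélis [LP]. To study the IPDSAW above an attractive wall, they describe a folded path by two envelopes that move as independent random walks, and examine what the wall does to them. A prudent walk has no external wall, but the sides of its bounding box play that role.

Section 2 defines the model and states the result on the critical point, Theorem 2.1. Section 3 introduces a restricted model, confined to one corner of the box, and states the scaling limit, Theorem 3.1. We prove Theorem 3.1 in Section 4 and Theorem 2.1 in Section 5. Section 6 treats low temperatures.

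## 2. Description of the model and phase diagram

### 2.1. The model

A nearest-neighbour path $w=(w_0,\dots,w_L)$ with $w_0=0$ is *prudent* if
$$w_i+k(w_{i+1}-w_i)\notin\{w_0,\dots,w_i\}\qquad\text{for all } i<L,\ k\ge1 .$$
Let $\Omega_L$ be the set of these paths. A *self-touching* is a pair of steps forming opposite sides of a unit square, and $H(w)$ is the number of self-touchings. For $\beta\ge0$, the polymer measure and the free energy are
$$\mathbf P_L^\beta(w)=\frac{e^{\beta H(w)}}{Z_{L,\beta}},\qquad F(\beta)=\lim_{L\to\infty}\frac1L\log Z_{L,\beta},$$
where $Z_{L,\beta}$ is the normalising constant. A *directed path* is a self-avoiding path with steps $\mathsf E,\mathsf N,\mathsf S$. Restricting to directed paths gives the IPDSAW, with free energy $F^{\rm pd}$.

### 2.2. Phase diagram

By [PT, Theorems 2.1 and 2.2], the limit $F$ exists, and there is $\beta_c\in(0,\infty)$ such that $F(\beta)>\beta$ on $\mathcal E=[0,\beta_c)$ and $F(\beta)=\beta$ on $\mathcal C=[\beta_c,\infty)$. The same holds for $F^{\rm pd}$ [BGW, NP]. Its critical point is $\beta_c^{\rm pd}=1.21875\ldots$, and $y=e^{-\beta_c^{\rm pd}}$ is the root in $(0,1)$ of
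$$(1+y^2)^2=4y. \tag{2.1}$$

**Theorem 2.1.** *The critical point of the IPSAW satisfies*
$$\beta_c^{\rm pd}<1.219<\beta_c\le\log\frac{9+\sqrt{33}}{4}=1.3045\ldots$$
*Moreover $F(\beta)>F^{\rm pd}(\beta)$ for every $\beta<\beta_c$.*

**Remark 2.2.** Corollary 4.5 characterises $\beta_c$ through a single power series. We do not obtain a closed form.

#### 2.2.1. Discussion

In [PT] the strict inequality is reduced to a lower bound on a sum over directed paths satisfying an exit condition, and that bound is left open. We instead perturb the directed walk from the inside.

Whenever a directed path pushes up the top of its box, a prudent path may make a short detour to the left. The detour costs a bounded factor, however long the neighbouring stretches are. The upper envelope is therefore rewarded each time it moves the wall above it.

In [LP] the wall is fixed, and a weak reward changes only the surface term of the partition function. A reward for moving the wall acts as an exponential tilt on both envelopes. At $\beta_c^{\rm pd}$, any such tilt is enough to leave the collapsed phase.

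## 3. Inside the extended phase: restriction to a corner. Scaling limit

### 3.1. Decomposition of a trajectory into moves and blocks

The *box* of a path is the smallest rectangle containing it. A step is *outward* if it enlarges the box. The following description of prudent walks is classical [Bou].

After an outward step $\mathsf E$, the walker is alone in its column, and every row of the box has a visited site further left. Until its next outward step it can therefore only go straight up or straight down along the right side of the box. We call this part, possibly empty, a *run*. An outward step together with its run is a *move*, whose direction is that of the outward step. A *block* is a maximal sequence of moves with the same direction. Consecutive blocks are perpendicular, and each block starts at a corner of the box.

An outward step touches no earlier step. A step of a run has one side facing the exterior, so it touches at most one earlier step. Call a step *matched* if it touches an earlier step, and *free* otherwise. The number of free steps is $U(w)=|w|-H(w)$. For $y=e^{-\beta}$ and $z\in(0,1]$, define the *weight* of a path and the reduced partition function by
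$$W(w)=y^{U(w)}z^{|w|},\qquad \tilde Z_L=\sum_{w\in\Omega_L}y^{U(w)}=e^{-\beta L}Z_{L,\beta}.$$
The weight of a set of paths is the sum of their weights.

### 3.2. The corner model

As in [BFV], replace the box by a quadrant that is unbounded to the left and downwards. A *corner walk* starts at the corner of the quadrant and is a finite sequence of $\mathsf E$-moves and $\mathsf N$-moves. Each move adds a column or a row to the quadrant, and its run stays on the new side. The direction of the moves can change only at the corner. The other three corners are treated by rotation.

An *environment* is a pair $(\xi,\eta)$ of $0$–$1$ sequences. They record which edges of the right side and of the top side are already occupied, read from the corner. Occupied edges count as earlier steps, and this defines a weight $W_{\xi,\eta}$, non-decreasing in $(\xi,\eta)$. Two facts follow directly from the definitions.

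**(C1)** If a prudent walk $w$ ends at the north-east corner of its box and $w'$ is a corner walk, then $w\oplus w'$ is prudent. Its weight is $W(w)W_{\xi,\eta}(w')$, where $(\xi,\eta)$ is the environment left by $w$.

**(C2)** Cut a corner walk at the start of a block. The steps after the cut that are matched with something before it all lie in the first runs of the next two blocks.

A corner walk is *closed* if it ends at the corner. Cutting it after each move that ends at the corner splits it into *pieces*. A piece is a single step $\mathsf E$, a single step $\mathsf N$, or an *excursion* made of at least two moves with the same direction.

A *regeneration* is a single-step piece $\mathsf E$ followed by a single-step piece $\mathsf N$. It always leaves the same environment $\star=(100\cdots,\,000\cdots)$. A *cycle* is a closed corner walk that ends with a regeneration and contains no other. Set
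$$I(y,z)=\sum_{\text{cycles }w}W_\star(w).$$
We call $(y,z)\in(0,1]^2$ *admissible* if $I(y,z)\le1$. Note that $(1,1)$ is not admissible.

### 3.3. Asymptotics of the partition function and scaling limit

Let $\Theta_L$ be a rotation by a multiple of $\pi/2$ that maps the first quadrant to a quadrant containing $w_L$.

**Theorem 3.1.** *Let $\beta\in[0,\beta_c)$.*

*(i) The function $F$ is real-analytic at $\beta$, and $Z_{L,\beta}\sim A_\beta\,e^{F(\beta)L}$ for some $A_\beta\in(0,\infty)$.*

*(ii) There are $v\in(0,\frac12)$ and a positive definite matrix $\Sigma$ such that, under $\mathbf P_L^\beta$,*
$$\left(\Theta_L,\ \Big(\frac{\Theta_L^{-1}w_{\lfloor tL\rfloor}-tL\,(v,v)}{\sqrt L}\Big)_{t\in[0,1]}\right)\ \Longrightarrow\ \big(\Theta,\ \Sigma^{1/2}B\big)$$
*in the uniform topology. Here $\Theta$ is uniform on the four rotations and $B$ is an independent standard planar Brownian motion.*

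For the collapsed phase, [PT] asks which saturated configurations dominate, for instance directed ones or spirals. The next result answers this at low temperature.

**Proposition 3.2.** *For every $\varepsilon>0$ there is $\beta_0$ such that the following holds for $\beta\ge\beta_0$. With $\mathbf P_L^\beta$-probability tending to one, both sides of the box have length in $[(1-\varepsilon)\sqrt L,(1+\varepsilon)\sqrt L]$, and at least $(1-\varepsilon)L$ steps are parallel to the same axis.*

#### 3.3.1. Discussion

Theorem 3.1(ii) at $\beta=0$ is due to [PST], and we follow that paper in showing that the walk soon stops changing corner. The new difficulty for $\beta>0$ is that one run can be matched with an arbitrarily long part of the past. Blocks are then dependent, and their generating functions are not explicit.

The estimate behind Theorem 2.1 resolves this. It shows that directed paths are strictly subcritical throughout the extended phase, so that blocks are short.

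#### 3.3.2. Open problems

The second problem of [PT] remains open outside the extended phase.

1. Find the order of the transition and the scaling limit at $\beta_c$.
2. Find the limit shape at fixed $\beta>\beta_c$. Proposition 3.2 describes it only to leading order as $\beta\to\infty$.

## 4. Proof of Theorem 3.1

The proof has six steps. Step 1 sets up the envelope representation. Step 2 turns the detours into a tilt, and Step 3 deduces that blocks are short. Step 4 shows that regenerations are frequent, Step 5 controls the changes of corner, and Step 6 concludes by renewal theory.

### 4.1. Step 1: two-envelope representation

Consider a vertical stretch from height $p_0$ to height $p_1$. Let it be followed by $n-1$ pairs, each made of a step $\mathsf E$ and a possibly empty vertical stretch, ending at heights $p_2,\dots,p_n$. The stretch from $p_i$ to $p_{i+1}$ has
$$\tfrac12\big(|p_{i+1}-p_i|-|p_i-p_{i-1}|+|p_{i+1}-p_{i-1}|\big)$$
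free steps. With $x=\sqrt y$ and $z=1$, the $n-1$ pairs therefore have weight
$$x^{|p_n-p_{n-1}|-|p_1-p_0|}\ \prod_{i=1}^{n-1}y\,x^{|p_{i+1}-p_{i-1}|}. \tag{4.1}$$
Thus the heights of even index and those of odd index, the two *envelopes*, move as independent random walks. This is the representation of [LP, Section 4.1].

A *brick* is a sequence of such pairs in which the last stretch, and only the last, is empty. Weights multiply when bricks are concatenated. Let $d(b)$ be the vertical displacement of a brick $b$, and set
$$J(y,z,s)=\sum_{\text{bricks }b}W(b)\,s^{d(b)} .$$

### 4.2. Step 2: a reward for moving the wall

Let $(y,z)$ be admissible. The concatenations of cycles with a given total length have weight at most $1$, since this weight is a renewal probability. Appending $\mathsf{EN}$ to a closed corner walk produces such a concatenation. Hence, in the environment $\star$ and also in the empty environment,
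$$\text{the closed corner walks of length $n$ have weight at most }(yz)^{-2}. \tag{4.2}$$

**Proposition 4.1.** *If $(y,z)$ is admissible, then $J(y,z,s)\le1$ for*
$$s=1+\frac{y^3z^3}{1-yz^2}.$$
*In particular $J(y,z,1)<1$.*

*Proof.* A directed path starting with $\mathsf E$ is a corner walk. Its outward steps $\mathsf N$ are single-step pieces, and their number $h$ is its maximal height. Take such a path $w$ that is closed, in the empty environment.

Replace one of the pieces $\mathsf N$ by the excursion $\mathsf N\,\mathsf W^k\,\mathsf N\,\mathsf E^k$ with $k\ge1$, and keep all later moves, translated up by one. This adds $2k+1$ steps. At most $k+1$ of them are free, because the last $k$ are matched. On the right side of the quadrant, the replacement inserts one letter $0$ into $\xi$. Inserting $j$ zeros increases the number of zeros among the first $m$ letters by at most $j$, for every $m$. So the run of the next $\mathsf E$-move loses at most one match per replacement, and no other match is lost.

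Each replacement thus multiplies the weight by at least $y^{k+2}z^{2k+1}$. Summing over all choices with $k\le k_0$, we obtain distinct closed corner walks of total weight at least
$$W(w)\,s_0^{\,h},\qquad s_0=1+\sum_{k=1}^{k_0}y^{k+2}z^{2k+1}.$$
Note that $s_0\uparrow s$ as $k_0\to\infty$.

Suppose that $J(y,z,s)>1$. Then we can choose $k_0$ and a finite set $\mathcal B$ of bricks with
$$\lambda:=\sum_{b\in\mathcal B}W(b)\,s_0^{d(b)}>1 .$$
We may take $\mathcal B$ invariant under vertical reflection and containing a brick with $d\ne0$. Concatenate $n$ independent bricks with law $W(b)s_0^{d(b)}/\lambda$. They have bounded length, and their mean displacement is positive because $s_0>1$.

Let $D$ be the maximal height of the concatenation minus its final height. Reading the bricks backwards, $D$ is stochastically bounded by a constant plus the all-time maximum of a random walk with negative drift. So there is $D_0$ with $\mathbf P(D\le D_0)\ge\frac12$ for all $n$.

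On this event, append $D$ steps $\mathsf N$ to close the walk, and then make the replacements. The maximal height is at least the total displacement of the bricks. We obtain distinct closed corner walks of length at most $Cn$ and total weight at least $\frac12(yz)^{D_0}\lambda^n$. For large $n$ this contradicts (4.2).

Finally, by reflection, $J(y,z,s)=\sum_bW(b)\cosh(d(b)\log s)>J(y,z,1)$. ∎

### 4.3. Step 3: length of the blocks

In Lemma 4.2 and Propositions 4.3 and 4.4, the pair $(y,z)$ is admissible and $z<1$.

For a directed path, let $\hat W\ge W$ be the weight obtained by declaring all vertical steps in its first two columns to be matched.

**Lemma 4.2.** *There is $\epsilon>0$ such that $C_0:=\sum_w\hat W(w)e^{\epsilon|w|}<\infty$, the sum being over all directed paths.*

*Proof.* Appending $\mathsf E$ to a directed path that starts with $\mathsf E$, or is empty, gives a concatenation of bricks. Since $J(y,z,1)<1$, these paths have finite total weight $G$.

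Choose $M$ with $2z^{M+1}/(1-z)\le\frac12$. A general directed path has vertical stretches $\ell_0,\ell_1,\dots$, possibly empty, separated by steps $\mathsf E$. Cut it after the first $\ell_j$ with $j\ge1$ and $|\ell_j|\le M$, if there is one. Up to the cut, bound the weight of each stretch by $z^{|\ell_i|}$. After the cut, at most $M$ steps are matched with something before it. This gives
$$\sum_w\hat W(w)\le\frac2{1-z}\cdot2\cdot\big(1+(2M+1)y^{-M}G\big)<\infty .$$

Let $g_n$ be the part of this sum with $|w|=n$. When a directed path is cut in two, only the first two columns of the second part can touch the first part. Hence $g_{n+m}\le g_ng_m$. A summable submultiplicative sequence decays exponentially. ∎

Up to rotation a block is a directed path, and only its first run can touch the past. Therefore, whatever precedes them, the sequences of $b$ blocks with prescribed directions and total length $n$ have weight at most
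$$C_0^{\,b}\,e^{-\epsilon n}. \tag{4.3}$$

### 4.4. Step 4: frequency of the regenerations

**Proposition 4.3.** *There is $\delta>0$ such that, uniformly in $n$ and in the environment:*

*(i) the corner walks of length $n$ have weight at most $C$;*

*(ii) those with at most $\delta n$ regenerations have weight at most $Ce^{-cn}$.*

*Proof.* Call a block *$M$-light* if it and the next block, if any, have total length at most $M$. By (C2), cutting at the start of such a block destroys at most $M$ matches.

(i) Cut the walk at the start of its first $M$-light block, or at its end if there is none. If the part before the cut has length $m$, it has at most $2m/M+1$ blocks. For $M$ large, (4.3) bounds the weight of these parts by $Ce^{-\epsilon m/2}$.

The part after the cut has weight at most $y^{-M}$ times its weight in the empty environment. It is empty, or is a closed walk followed by one block. By (4.2) and (4.3), these parts have weight at most $C$ for each length. Summing over $m$ proves (i).

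(ii) First consider walks with no regeneration. By (4.3), there is $\delta_1>0$ such that those with at most $\delta_1n$ blocks have weight at most $Ce^{-\epsilon n/2}$. Let $t_n$ be the weight of the others, and now take $M=4/\delta_1$. A walk has at most $2n/M$ blocks that are not $M$-light. So each walk counted in $t_n$ has at least $\delta_1n/2$ blocks that are $M$-light.

We use an insertion argument of the kind introduced by Kesten [Kes]. Choose $k=\lfloor\alpha n\rfloor$ of the light blocks and insert $\mathsf{EN}$ at the start of each. The result is a corner walk of length $n+2k$. Its weight is at least $(y^{M+2}z^2)^k$ times the original one.

Its only regenerations are the inserted ones, so it determines both the original walk and the chosen blocks. By (i),
$$\binom{\lceil\delta_1n/2\rceil}{k}\,(y^{M+2}z^2)^k\;t_n\le C .$$
The binomial coefficient is at least $(\delta_1/2\alpha)^k$. Taking $\alpha$ small gives $t_n\le C2^{-k}$. Hence walks of length $n$ with no regeneration have weight at most $Ce^{-cn}$.

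Cutting after each regeneration, walks of length $n$ with $r$ regenerations have weight at most $C^{r+1}e^{-cn/2}$. Summing over $r\le\delta n$ with $\delta$ small proves (ii). ∎

### 4.5. Step 5: changes of corner

In a prudent walk, call a block a *crossing* if the blocks just before and just after it have opposite directions. A horizontal crossing joins the top and bottom sides of the box, so its length is at least the height of the box. The analogous statement holds for vertical crossings.

Before the first crossing, between two crossings, and after the last one, the blocks alternate between two fixed directions. Each of these parts is therefore a corner walk, up to rotation.

**Proposition 4.4.** *Let $\mathcal X$ consist of the empty walk and of all prudent walks stopped at the end of one of their crossings. Then $\sum_{w\in\mathcal X}W(w)e^{\epsilon'|w|}<\infty$ for some $\epsilon'>0$.*

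*Proof.* The $j$-th *stage* consists of the $j$-th crossing and the corner walk just before it. Suppose this corner walk has length $n$ and $r$ regenerations.

Each regeneration enlarges both sides of the box. Also, at least $j/2$ earlier blocks are perpendicular to the crossing, and each of them has lengthened the side to be crossed. The crossing therefore has length at least $\max(j/2,r)\ge j/4+r/2$.

Take $\epsilon'\le\epsilon/2$. Use (4.3) for the crossing. For the corner walk use Proposition 4.3, separating $r\le\delta n$ from $r>\delta n$. Uniformly in the past, the sum of $We^{\epsilon'|\cdot|}$ over the possible $j$-th stages is at most
$$Ce^{-\epsilon j/8}\sum_{n\ge0}e^{\epsilon'n}\big(e^{-cn}+e^{-\epsilon\delta n/4}\big)\le C'e^{-\epsilon j/8},$$
provided $\epsilon'$ is small. The sum in the statement is thus at most $\sum_{k\ge0}\prod_{j=1}^k\big(C'e^{-\epsilon j/8}\big)<\infty$. ∎

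A prudent walk is an element of $\mathcal X$ followed by a corner walk. Propositions 4.3(i) and 4.4 give
$$z^L\tilde Z_L\le C\qquad\text{if $(y,z)$ is admissible and } z<1. \tag{4.4}$$

Let $z_*(y)=\sup\{z\le1: I(y,z)\le1\}$. This is positive, and $(y,z_*)$ is admissible by monotone convergence.

**Corollary 4.5.** *For $y=e^{-\beta}$ we have $F(\beta)=\beta-\log z_*(y)$. In particular, $\beta\ge\beta_c$ if and only if $I(y,1)\le1$.*

*Proof.* Applying (4.4) to all $z<z_*$ gives $F\le\beta-\log z_*$. If $z_*=1$, equality follows from $F\ge\beta$.

Otherwise take $z\in(z_*,1]$. Some finite set of cycles then has weight $\lambda>1$. By (C1), $\mathsf{EN}$ followed by $k$ of these cycles is a prudent walk. Hence $\sum_{L\le Ck}z^L\tilde Z_L\ge c\lambda^k$, and so $F>\beta-\log z$. Let $z\downarrow z_*$. ∎

### 4.6. Step 6: proof of Theorem 3.1

Fix $\beta<\beta_c$ and take $z=z_*(y)$, which is smaller than $1$ by Corollary 4.5.

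*Analyticity.* By Proposition 4.3(ii), the cycles of length $n$ have weight at most $Ce^{-cn}$. Since $U(w)\le|w|$, the series $I$ converges in a neighbourhood of $(y,z)$. The maximality of $z_*$ then forces $I(y,z)=1$. As $\partial_zI>0$, the implicit function theorem shows that $z_*$, and hence $F$, is analytic.

*The corner model.* The weights $W_\star$ now form a probability law on cycles. The length has exponential tails, and it is aperiodic because $\mathsf{EN}$ and $\mathsf{EEN}$ are cycles.

Let $a_n$ be the weight of the corner walks of length $n$ in the environment $\star$. Such a walk is a sequence of cycles followed by a walk with no regeneration. By the renewal theorem and Proposition 4.3(ii), $a_n$ converges to a positive limit.

Sample a corner walk of length $n$ with probability $W_\star/a_n$. Let $T$ be the first time after $n-n^{1/4}$ at which a cycle ends. On $\{T\le n\}$, the law of the walk up to time $T$ has density $a_{n-T}/a_n$ with respect to the law of i.i.d. cycles. Under the latter law, $n-T\to\infty$ in probability, so the density tends to $1$ in probability. With probability tending to one, the walk can therefore be coupled with an i.i.d. sequence of cycles up to time $n-n^{1/4}$.

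Let $\ell$ and $\Delta$ be the length and the displacement of a cycle. The functional central limit theorem for renewal–reward processes [Gut, Chapter 5] gives a Brownian limit, with velocity and covariance
$$\mathbf v=\frac{\mathbf E\Delta}{\mathbf E\ell},\qquad \Sigma=\frac{\mathbf E\big[(\Delta-\ell\mathbf v)(\Delta-\ell\mathbf v)^{T}\big]}{\mathbf E\ell}.$$
Both coordinates of $\mathbf v$ are positive.

*The full model.* In a prudent walk, a *renewal* is a pair of consecutive moves with empty runs whose directions are $\mathsf{EN}$, $\mathsf{NW}$, $\mathsf{WS}$ or $\mathsf{SE}$. It ends at a corner and leaves the environment $\star$, up to rotation.

For large $K$ and $L\ge2K$, let $\mathcal A_K\subset\Omega_L$ be the set of walks $w'\oplus w''$ such that:

- $w'$ ends with its first renewal completed at a time $\ge K$, and $|w'|\le2K$;
- $w''$ is a corner walk for the corner of that renewal.

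This decomposition is unique. By (C1), the weight of $\mathcal A_K$ is $\sum_{w'}W(w')\,a_{L-|w'|}$. This is a finite sum, so it converges as $L\to\infty$.

A walk outside $\mathcal A_K$ satisfies one of two conditions. Either its last crossing ends after time $K/2$, or the corner walk following its last crossing completes no regeneration during $[K,2K]$. By Propositions 4.3 and 4.4, these walks have weight at most $Ce^{-cK}$, uniformly in $L$.

Letting $L\to\infty$ and then $K\to\infty$ shows that $z^L\tilde Z_L$ converges. The limit is positive because $z^L\tilde Z_L\ge(yz)^2a_{L-2}$. This completes the proof of (i).

It also follows that $\liminf_L\mathbf P_L^\beta(\mathcal A_K)\ge1-Ce^{-cK}$. Given $\mathcal A_K$, the corner is uniform by rotation invariance. Given $w'$, the walk $w''$ has the law studied above. This proves the convergence in (ii), with velocity $\mathbf v$.

The measure $\mathbf P_L^\beta$ is invariant under reflection in the diagonal, so $\mathbf v=(v,v)$. Every cycle satisfies $\Delta_1+\Delta_2\le\ell$, with strict inequality for the cycle $\mathsf{ESENEN}$. Hence $v<\frac12$. For the cycles $\mathsf{EN}$ and $\mathsf{EEN}$, the vector $\Delta-\ell\mathbf v$ equals $(1-2v)(1,1)$ and $(2-3v,1-3v)$ respectively. These are linearly independent, so $\Sigma$ is positive definite. ∎

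## 5. Proof of Theorem 2.1

The inequality $F>F^{\rm pd}$ on $[0,\beta_c)$ follows from Lemma 4.2 at $z=z_*$, together with Corollary 4.5. For the bounds on $\beta_c$ we take $z=1$ and use (4.1) twice: first with free envelopes, then with envelopes stopped at the wall.

### 5.1. Lower bound: two tilted envelopes

Let $s>1$ with $ys<1$. Let $S$ and $S'$ be independent random walks started at $0$, with step law proportional to $x^{|j|}s^{j/2}$. Set
$$\Gamma=y\sum_{j\in\mathbb Z}x^{|j|}s^{j/2}=\frac{y(1-y)}{1+y-x\,(s^{1/2}+s^{-1/2})}.$$

A concatenation of bricks is a path whose two envelopes start together and end together. By (4.1), the concatenations with $2k$ steps $\mathsf E$, weighted by $s$ to the power of their displacement, have total weight
$$\Gamma^{2k}\,\mathbf P(S_k=S'_k)\ge c\,\Gamma^{2k}k^{-1/2}.$$
If $J(y,1,s)\le1$, this total is a renewal probability, so it is at most $1$. Hence $\Gamma\le1$, which can be rewritten as
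$$y\,\frac{(s-1)^2}{s}\ \le\ (1+y^2)^2-4y. \tag{5.1}$$

By Corollary 4.5 and Proposition 4.1, if $\beta\ge\beta_c$ then (5.1) must hold with $s=1+y^3/(1-y)$, provided $ys<1$. At $\beta=\beta_c^{\rm pd}$ the right-hand side vanishes by (2.1), so (5.1) fails. Thus $\beta_c>\beta_c^{\rm pd}$.

For the numerical bound take $y=0.2955$, so that $s=1.03662\ldots$ The left-hand side of (5.1) exceeds $3.8\cdot10^{-4}$ and the right-hand side is below $2.7\cdot10^{-4}$. Therefore $\beta_c>-\log0.2955>1.219$.

### 5.2. Upper bound: two envelopes facing a wall

Let $y<(9-\sqrt{33})/12$. The polynomial $y\theta^2-(1+y^2)\theta+1$ is positive at $\theta=1$. At $\theta=\frac32$ it equals $-\frac14(6y^2-9y+2)$, which is negative. Let $\theta\in(1,\frac32)$ be a root. Then $y\theta<1$ and
$$\frac{y}{1-y\theta}+\frac{y}{\theta-1}=1. \tag{5.2}$$
Equivalently, $\mathbf q(j)=y\,x^{|j|}(x\theta)^j$ is a probability law on $\mathbb Z$.

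For a sequence $\xi$ with finitely many ones, let $u_\xi(k)$ be the number of zeros among its first $k$ letters, and define
$$P(\xi)=\frac y{\theta-1}+y\sum_{k\ge0}\theta^k\,y^{u_\xi(k)} .$$
By (5.2), $P(00\cdots)=1$, and so $P\ge1$. Prefixing a letter gives
$$P(1\xi)=\theta P(\xi),\qquad P(0\xi)-1=y\theta\,\big(P(\xi)-1\big). \tag{5.3}$$

**Lemma 5.1.** *Let $(\xi',\eta')$ be the environment left by a piece $\pi$ that starts in the environment $(\xi,\eta)$. Summing over the pieces of direction $\mathsf E$,*
$$\sum_\pi W_{\xi,\eta}(\pi)\,P(\xi')P(\eta')\le(\theta-1)\,P(\xi)P(\eta).$$

*Proof.* Only the first outward step of $\pi$ lies on the top side. If $\pi$ has $n$ moves, then $\eta'=0^{n-1}1\eta$, and (5.3) gives $P(\eta')\le\theta P(\eta)$. It remains to prove
$$\sum_\pi W_{\xi,\eta}(\pi)P(\xi')\le(1-1/\theta)P(\xi). \tag{5.4}$$

The single step $\mathsf E$ contributes $y$. An excursion is described by the depths below the top at which its runs end:
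$$p_0=0,\qquad p_1=k\ge1,\qquad p_2,\dots,p_{n-1}\ge1,\qquad p_n=0 .$$
Its first move has weight $y^{1+u_\xi(k)}$, and $P(\xi')=\theta^{p_{n-1}}$. By (4.1), the weight of the other moves multiplied by $\theta^{p_{n-1}}$ equals
$$\theta^k\prod_{i=1}^{n-1}\mathbf q(p_{i+1}-p_{i-1}).$$

Sum the product over $n$ and $p_2,\dots,p_{n-1}$. The result is a probability for two envelopes started at $0$ and $k$ and jumping alternately with law $\mathbf q$: it is the probability that their first jump into $(-\infty,0]$ lands exactly at $0$.

For $p,j\ge0$ we have $\mathbf q(-p-j)=y\theta^{-p-j}$. So the overshoot is geometric, as in [LP, Appendix A], and this probability is at most $1-1/\theta$. The left-hand side of (5.4) is therefore at most
$$y+\Big(1-\frac1\theta\Big)\,y\sum_{k\ge1}\theta^ky^{u_\xi(k)}=\Big(1-\frac1\theta\Big)P(\xi).$$
∎

The same bound holds for pieces of direction $\mathsf N$. Since $P\ge1$, the closed corner walks with $m$ pieces have weight at most $\theta\,(2\theta-2)^m$ in the environment $\star$. This is summable in $m$ because $\theta<\frac32$.

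Hence $\sum_kI(y,1)^k<\infty$, that is, $I(y,1)<1$. By Corollary 4.5, $-\log y\ge\beta_c$. Letting $y$ increase to $(9-\sqrt{33})/12$, whose inverse is $(9+\sqrt{33})/4$, completes the proof of Theorem 2.1. ∎

## 6. Proof of Proposition 3.2

A *ladder* is a maximal family of parallel steps lying side by side, each touching the next. A walk has $|w|-H(w)=U(w)$ ladders. In this section, constants do not depend on $\beta$ or $\delta$.

### 6.1. Counting walks with few free steps

For each move, record:

- its direction and the direction of its run;
- the number $u$ of free steps in the run;
- the largest number $d$ of matched steps by which the run could be prolonged.

Given the past, these data determine the move. The $d$ edges of such a prolongation are never used later, so each of them faces the end of a ladder. Each end is counted at most once, and hence $\sum d\le2U$. There are at most $U$ moves, and $\sum u\le U$. It follows that at most $C^n$ prudent walks have $U=n$.

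A serpentine with columns of $\lceil\sqrt L\rceil$ sites has $U\le2\sqrt L+2$. Therefore, for every $\delta\in(0,1)$ and all large enough $\beta$,
$$\mathbf P_L^\beta\big(U>(2+\delta)\sqrt L\big)\le y^{-2\sqrt L-2}\sum_{n>(2+\delta)\sqrt L}(Cy)^n\ \xrightarrow[L\to\infty]{}\ 0 .$$

### 6.2. Shape and orientation

Assume $U\le(2+\delta)\sqrt L$ and $L$ large. Let $a$ and $b$ be the side lengths of the box. Each of the $a+b$ unit strips of the box is crossed by at least one ladder, so $X:=U-a-b\ge0$. Since $(a+1)(b+1)\ge L$, we obtain
$$a,b=\big(1+O(\sqrt\delta)\big)\sqrt L,\qquad (a+1)(b+1)\le\big(1+O(\delta)\big)L,\qquad X\le\delta\sqrt L+2 .$$

Call a lattice line meeting the box *regular* if it contains no endpoint of the walk and each of its two adjacent strips is crossed by exactly one ladder. At most $2X+8$ lines are not regular.

On a regular line, the walk cannot go straight horizontally at one site and straight vertically at another. To see this, take a horizontal line. The vertical steps just below it and those just above it occupy two intervals of columns. If the walk goes straight vertically at some site, these intervals meet, so their union is an interval. A horizontal stretch of length at least two would have both ends in this union and its interior sites outside it, which is impossible. Vertical lines are treated in the same way.

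Give each line a type, horizontal or vertical, which agrees with its straight sites when the line is regular. Let $\alpha$ and $\alpha'$ be the proportions of rows and of columns with horizontal type. A straight site lying on two regular lines has the type of both. The walk turns at most twice per move, so it has at least $L-1-2U$ straight sites. Consequently
$$\alpha\alpha'+(1-\alpha)(1-\alpha')\ge1-O(\delta).$$

Thus $\alpha(1-\alpha')$ and $\alpha'(1-\alpha)$ are both $O(\delta)$. Their product equals $\alpha\alpha'\cdot(1-\alpha)(1-\alpha')$, so one of $\alpha\alpha'$ and $(1-\alpha)(1-\alpha')$ is $O(\delta)$. Hence one of the two orientations has only $O(\delta)L$ straight sites, and therefore only $O(\delta)L$ steps. Choosing $\delta$ small proves the proposition. ∎
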